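\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\df}{\operatorname{def}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hn}{\mathcal{H}_n(q)}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tA}{\mathsf{A}^{(2)}}
\newcommand{\tD}{\mathsf{D}^{(2)}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Representation type of Hecke-Clifford superalgebras]{Representation type of cyclotomic Hecke-Clifford superalgebras}
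\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which cyclotomic quiver Hecke superalgebras of types $A^{(2)}_{2\ell}$, $D^{(2)}_{\ell+1}$ and $B_\infty$ have finite, tame or wild representation type, in every level. Together with the known results for purely even diagrams, this gives the representation type of every block of every cyclotomic Hecke-Clifford superalgebra with $q^4\neq1$, and refines the semisimplicity criteria of Chen-Wan and Li-Shi. For example, let $q^2$ have order $h\geq3$. For odd $h$, the finite Hecke-Clifford superalgebra $\mathcal H_n(q)$ has finite type if $n<2h$ and is wild otherwise. For even $h$, it has finite type if $n<h$, is tame if $h\leq n<3h/2$, and is wild otherwise.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
By Drozd's theorem \cite{Dr}, a finite dimensional algebra over an algebraically closed field has finite, tame or wild representation type. Once an algebra is known not to be semisimple, its type tells whether a classification of its indecomposable modules can still be expected. Erdmann and Nakano \cite{EN} found the type of each block of a Hecke algebra of type $A$. Ariki and Park \cite{AP1,AP2} did the same for the ordinary (non-super) cyclotomic quiver Hecke algebras of level one in types $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$. In arbitrary level, the classification was completed by Ariki, Song and Wang \cite{ASW} in type $A^{(1)}_\ell$, and by Ariki, Hudak, Song and Wang \cite{AHSW} in type $C^{(1)}_\ell$.

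\subsection{}
The spin counterparts of Hecke algebras are Olshanski's Hecke-Clifford superalgebra $\Hn$ \cite{Ol}, its affine version \cite{JN}, and the cyclotomic quotients $\mathcal H_n^f$ of the latter \cite{BK}. Suppose that $q^2$ has order $h$. Chen and Wan \cite{CW} used completely splittable modules to prove that $\Hn$ is semisimple exactly when $n<h$ for odd $h$, and exactly when $n<h/2$ for even $h$. For general $f$, a criterion was conjectured by Shi and Wan \cite{SW}, proved in part by Shi \cite{Sh}, and proved in full by Li and Shi \cite{LS}. Li and Shi also showed that a nonzero cyclotomic quiver Hecke superalgebra $R^\La(\beta)$ is semisimple precisely when its defect is zero. These results do not distinguish among the non-semisimple blocks. Here we determine the representation type of all of them.

\subsection{}
By the work of Kang, Kashiwara and Tsuchioka \cite{KKT}, a block of $\mathcal H_n^f$ has the same type as some $R^\La(\beta)$. We may assume that $\La-\beta$ is dominant. The essential case is that the support of $\beta$ is connected and contains an odd vertex. Our main result, Theorem~\ref{thm:main}, says that there are then exactly three families of pairs $(\La,\beta)$ of finite type and six families of tame type. It places no restriction on the level or the rank. Theorem~\ref{thm:disconnected} treats disconnected supports. A connected support without odd vertices gives an ordinary quiver Hecke algebra of type $A$ or $C$, for which we rely on \cite{ASW,AHSW}.

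For $\Hn$ the answer is as follows (Theorem~\ref{thm:levelone}). The first column is the criterion of \cite{CW}.
\[
\begin{array}{c|c|c|c|c}
 &\text{semisimple}&\text{finite, not semisimple}&\text{tame}&\text{wild}\\ \hline
h\text{ odd}& n<h& h\leq n<2h&\text{never}& n\geq 2h\\
h\text{ even}& n<h/2& h/2\leq n<h& h\leq n<3h/2& n\geq 3h/2
\end{array}
\]
In level one the pattern agrees with the non-super results of \cite{AP1,AP2}. In higher level the parity of the vertices affects the answer; see Remark~\ref{rem:parity}.

\subsection{}
As in \cite{AP1,AP2,ASW}, we compare different blocks by means of induction and restriction. To limit the number of cases, we show that the cyclotomic algebras of a subdiagram occur as idempotent subalgebras at suitable extremal weights. The same argument produces local idempotent subalgebras whose graded dimensions are products of Gaussian binomial coefficients. This gives a short list of wild pairs. Dominance of $\La-\beta$ is a convexity condition on the coefficients of $\beta$, and it forces each pair outside the nine families to contain a pair from that list. For the nine families we find enough relations to see that the basic algebra is special biserial or degenerates to a special biserial algebra.

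\subsection{}
Section~\ref{sec:basics} collects the results that we quote, and Section~\ref{sec:compare} develops the comparison tools. The non-wild blocks are analysed in Section~\ref{sec:nonwild} and the wild ones in Section~\ref{sec:wild}. The classification is proved in Section~\ref{sec:criteria}.

We work over an algebraically closed field $\F$ with $\operatorname{char}\F\neq2$, and $q\in\F^*$ satisfies $q^4\neq1$. The representation type of a superalgebra is that of the underlying algebra, and \emph{tame} excludes finite type. Tensor products of superalgebras are taken with the usual sign rule. We write $[i,j]=\{i,i+1,\dots,j\}$.

\section{Basics on representation type and Hecke-Clifford superalgebras}\label{sec:basics}

\subsection{Some basics about representation type}
Order the types by finite $<$ tame $<$ wild, and write $A\preceq B$ if the type of $A$ is at most that of $B$. A \emph{corner} of $B$ is an algebra $eBe$ with $e^2=e$. Quotients and corners $A$ of $B$ satisfy $A\preceq B$.

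\begin{lem}[{see \cite[Proposition 2.3]{EN}}]\label{lem:EN}
Let $A,B$ be finite dimensional algebras. Let $F\colon A\text{-}\mathrm{mod}\to B\text{-}\mathrm{mod}$ and $G\colon B\text{-}\mathrm{mod}\to A\text{-}\mathrm{mod}$ be given by tensoring with finite dimensional bimodules. If every $M$ is a direct summand of $GF(M)$, then $A\preceq B$.
\end{lem}

Since $\operatorname{char}\F\neq2$, induction and restriction show that a skew group algebra $A\rtimes\mathbb Z_2$ has the same type as $A$. Hence tensoring a superalgebra with a Clifford superalgebra does not change its type.

Let $Z$ be the path algebra of the quiver $\bullet\rightleftarrows\bullet$ modulo all paths of length three, and set
\[
\mathcal W_\pm=\F\langle u,v\rangle/(uv\mp vu,\ u^2,\ uv^2,\ v^3).
\]

\begin{lem}\label{lem:wildlocal}
A local algebra $A$ has infinite type if $\dim\rad A/\rad^2A\geq2$, and is wild if $\dim\rad A/\rad^2A\geq3$. The algebras $\mathcal W_\pm$ and $Z\otimes\F[u]/(u^2)$ are wild.
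\end{lem}

\begin{proof}
The assertions on local algebras, including $\mathcal W_\pm$, are in \cite{Ri}. The last algebra is the skew group algebra of $\F[u,v]/(u^2,v^3)$ for the involution $v\mapsto-v$, and $\F[u,v]/(u^2,v^3)$ maps onto $\mathcal W_+$.
\end{proof}

Special biserial algebras and their quotients are not wild \cite{WW}. We use this in the following form. For $k\geq1$ let $\Gamma_k$ be the quiver with vertex set $[0,k]$, arrows $\phi_s\colon s\to s+1$ and $\psi_s\colon s+1\to s$, a loop $u$ at $0$ and a loop $v$ at $k$. Paths are composed from right to left.

\begin{lem}\label{lem:tame}
Let $A$ be a finite dimensional quotient of $\F\Gamma_k$ in which the arrows lie in the radical (they may be zero) and $\phi_{s+1}\phi_s=\psi_s\psi_{s+1}=0$ for all $s$. Put $\phi=\phi_{k-1}$ and $\psi=\psi_{k-1}$. Then $A$ is not wild if one of the following holds:
\begin{enumerate}
\item $\phi_0u=u\psi_0=0$ and $v\phi=\psi v=0$;
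\item $\phi_0u=u\psi_0=0$ and $v^2=\psi\phi=0$;
\item $k=1$, $v^2=0$, $\phi u\in\F v\phi$, $u\psi\in\F\psi v$ and $\psi\phi\in u\F[u]$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2) the listed zero relations are those of a special biserial algebra. In (3), give $v,u,\phi,\psi$ the weights $1,2,N,N$ with $N$ large, and filter $A$ by the spans of the paths of weight at most $n$. The associated graded algebra is a quotient of $\F\Gamma_1$ satisfying (2), and it is a degeneration of $A$. An algebra with a non-wild degeneration is not wild, by Geiss's theorem \cite{Ge}.
\end{proof}

\subsection{Cyclotomic quiver Hecke superalgebras}
Let $(a_{ij})_{i,j\in I}$ be a Cartan matrix whose connected components have finite or affine type. Each vertex has a parity $p(i)$, and $a_{ij}$ is even whenever $i$ is odd. We use the simple roots $\al_i$, the fundamental weights $\La_i$, the positive root cone $Q^+$, the Weyl group $W$ and an invariant form $(\,,)$. Put $d_i=(\al_i,\al_i)/2$ and $\pr{i}{\la}=(\al_i,\la)/d_i$.

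For $\beta\in Q^+$ of height $n$, the quiver Hecke superalgebra $R(\beta)$ \cite[Definition 3.1]{KKT} is generated by orthogonal idempotents $e(\nu)$, indexed by the words $\nu$ of content $\beta$, and by $x_1,\dots,x_n,\tau_1,\dots,\tau_{n-1}$. The parities of $x_ae(\nu)$ and $\tau_ae(\nu)$ are $p(\nu_a)$ and $p(\nu_a)p(\nu_{a+1})$. Generators involving disjoint positions supercommute, $x_a$ commutes with $e(\nu)$, $\tau_ae(\nu)=e(s_a\nu)\tau_a$, and
\begin{gather*}
(\tau_ax_{a+1}-\varsigma x_a\tau_a)e(\nu)=(x_{a+1}\tau_a-\varsigma\tau_ax_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}e(\nu),\qquad \varsigma=(-1)^{p(\nu_a)p(\nu_{a+1})},\\
\tau_a^2e(\nu)=Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu).
\end{gather*}
Here $Q_{ii}=0$, and $Q_{ij}=1$ for distinct non-adjacent $i,j$. The braid relation for $\tau_a,\tau_{a+1}$ holds on $e(\nu)$ unless $\nu_a=\nu_{a+2}$; the correction term in that case will not be needed. The elements $x_1^{r_1}\cdots x_n^{r_n}\tau_we(\nu)$ form a basis \cite[Corollary 3.15]{KKT}. We use one half of the customary grading:
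\[
\deg x_ae(\nu)=d_{\nu_a},\qquad \deg\tau_ae(\nu)=-(\al_{\nu_a},\al_{\nu_{a+1}})/2.
\]
Graded dimensions are denoted by $\dim_t$.

For dominant $\La$, the algebra $R^\La(\beta)$ is the quotient of $R(\beta)$ by the relations $x_1^{\pr{\nu_1}{\La}}e(\nu)=0$. It is finite dimensional, and it depends only on the support of $\beta$ and the restriction of $\La$ to that support, besides $\beta$ itself. Let $F_i\colon R^\La(\beta)\text{-mod}\to R^\La(\beta+\al_i)\text{-mod}$ be induction, and let $E_i$ be its right adjoint, restriction. Let $\Pi$ be the twist by the parity automorphism, and $V(\La)$ the integrable module of highest weight $\La$.

\begin{thm}[{\cite[Sections 8--10]{KKO1}, \cite[Section 8]{KKO2}}]\label{thm:KKO}
The functors $E_i,F_i$ are exact and preserve projective modules. Put $m=\pr{i}{\La-\beta}$. On $R^\La(\beta)$-modules there are isomorphisms
\[
E_iF_j\cong F_jE_i\quad(i\neq j),\qquad E_iF_i\oplus\mathrm{Id}^{\oplus\max(-m,0)}\cong F_iE_i\oplus\mathrm{Id}^{\oplus\max(m,0)},
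\]
induced by isomorphisms of bimodules, where we omit degree and parity shifts depending only on $i,j,m$. Forgetting these shifts, the Grothendieck group of projective modules over all the $R^\La(\beta)$ is an integral form of $V(\La)$. The algebra $R^\La(\beta)$ has $\dim V(\La)_{\La-\beta}$ simple modules.
\end{thm}

By adjunction, $\dim\Hom(P,P')$ is the contravariant form on $V(\La)$. We shall also use that $R^\La(\beta)$ is a Frobenius algebra \cite[Sections 2--3]{LS}.

The \emph{defect} of $\gamma$ is $\df(\gamma)=(\La,\gamma)-(\gamma,\gamma)/2$. If $R^\La(\gamma)\neq0$, then $\df(\gamma)\geq0$, with equality exactly when $\La-\gamma\in W\La$ \cite[Proposition 11.4]{Kac}. For $r\in\mathbb Z$ we have
\begin{equation}\label{eq:def}
\df(\gamma+r\al_i)=\df(\gamma)+d_ir(m-r),\qquad m=\pr{i}{\La-\gamma}.
\end{equation}
Taking $r=-1$ gives a test that we use repeatedly:
\begin{equation}\label{eq:test}
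\df(\gamma)<(m+1)d_i\quad\Longrightarrow\quad E_i\text{ kills all }R^\La(\gamma)\text{-modules}.
\end{equation}

\subsection{The cyclotomic Hecke-Clifford superalgebra $\mathcal H^f_n$}\label{subsec:HC}
Let $f\in\F[X]$ be monic with $X^{\deg f}f(X^{-1})=f(0)f(X)$. Then $\mathcal H^f_n$ is the quotient of the affine Hecke-Clifford superalgebra by the ideal generated by $f(X_1)$ \cite[\S3-a]{BK}. The choice $f=X-1$ gives $\Hn$.

In \cite{KKT} a Dynkin diagram is attached to $q$. Its vertices are the values $x+x^{-1}$ with $x\in\F^*$, and its odd vertices are $\pm2$. The components without odd vertices have type $A_\infty$, $C_\infty$, $A^{(1)}_\ell$ or $C^{(1)}_\ell$. Let $h$ be the order of $q^2$. A component with an odd vertex has type $B_\infty$, $A^{(2)}_{h-1}$ or $D^{(2)}_{h/2}$, according as $h$ is infinite, odd or even. Let $\La_f$ be the dominant weight whose coefficient at $x+x^{-1}$ is the multiplicity of $x$ as a root of $f$.

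\begin{thm}[{\cite[Theorem 3.13 and Corollary 4.8]{KKT}}]\label{thm:KKT}
There is a decomposition $\mathcal H^f_n=\bigoplus_\beta\mathcal H^f_\beta$, over the $\beta\in Q^+$ of height $n$, such that $\mathcal H^f_\beta$ is Morita equivalent to the tensor product of $R^{\La_f}(\beta)$ and a Clifford superalgebra.
\end{thm}

We call the summands $\mathcal H^f_\beta$ \emph{blocks}; their indecomposability plays no role here. The block $\mathcal H^f_\beta$ has the same type as $R^{\La_f}(\beta)$, and it involves only finitely many vertices.

A finite connected subdiagram containing an odd vertex is a path $[0,k]$ of one of three kinds:
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{Cartan matrix}&(d_0,\dots,d_k)&\text{odd vertices}&\text{null root }\delta\\ \hline
\tB\ (k\geq0)&B_{k+1}&(1,2,\dots,2)&0&\text{none}\\
\tA\ (k\geq1)&A^{(2)}_{2k}&(1,2,\dots,2,4)&0&2\al_0+\dots+2\al_{k-1}+\al_k\\
\tD\ (k\geq1)&D^{(2)}_{k+1}&(1,2,\dots,2,1)&0,\ k&\al_0+\dots+\al_k
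\end{array}
\]
Here $(\al_i,\al_{i+1})=-\max(2,d_i,d_{i+1})$. After rescaling the generators we may take
\[
Q_{i,i+1}(u,v)=u^{-a_{i,i+1}}-v^{-a_{i+1,i}}.
\]
Type $\tD$ has the symmetry $i\mapsto k-i$, which we call \emph{reversal}. On all three diagrams we put
\[
\al_{[i,j]}=\al_i+\dots+\al_j,\qquad \si_j=\al_{[0,j]},\qquad \si=\si_k,\qquad \om_0=2\La_0,\qquad \om_j=\La_j\ \ (j\geq1).
\]

\section{Comparison of blocks}\label{sec:compare}

\subsection{Monotonicity}
Write $\La\supseteq\La'$ if $\La'$ and $\La-\La'$ are dominant. The next proposition is a super version of reductions used in \cite{AP1,AP2,ASW}.

\begin{prop}\label{prop:mono}
\begin{enumerate}
\item The type of a nonzero $R^\La(\gamma)$ depends only on the $W$-orbit of $\La-\gamma$.
\item Suppose that $I$ is connected, $R^\La(\beta)\neq0$ and $\La-\beta$ is dominant. If $0\leq\gamma\leq\beta$ and $\La\supseteq\La'$, then $R^{\La'}(\gamma)\preceq R^\La(\beta)$.
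\end{enumerate}
\end{prop}

\begin{proof}
Consider the split Grothendieck group of all finite dimensional modules, modulo $[M]=[\Pi M]$. It is free on the $\Pi$-orbits of indecomposable modules, and $E_i,F_i$ satisfy the $\mathfrak{sl}_2$ relation on it. Let $0\leq r\leq m=\pr{i}{\La-\gamma}$. For an indecomposable $R^\La(\gamma)$-module $M$ we get
\[
E_i^rF_i^r[M]=\sum_{s=0}^r\binom{m}{r-s}\Big(\frac{r!}{s!}\Big)^2F_i^sE_i^s[M].
\]
All coefficients are positive, so $M$ is a summand of $(E_i^r\oplus\Pi E_i^r)F_i^rM$. By Lemma~\ref{lem:EN},
\begin{equation}\label{eq:step}
R^\La(\gamma)\preceq R^\La(\gamma+r\al_i)\qquad(0\leq r\leq m).
\end{equation}
For $r=m$, exchanging $E_i$ and $F_i$ gives the opposite inequality. This proves (1).

In (2), $R^{\La'}(\gamma)$ is a quotient of $R^\La(\gamma)$, so we may take $\La'=\La$. Put $\mu=\La-\beta$ and suppose $\eta=\beta-\gamma\neq0$. Both terms of $(\La-\gamma,\eta)=(\mu,\eta)+(\eta,\eta)$ are nonnegative. If the second vanishes, then $\eta$ is a multiple of the null root and $(\mu,\eta)=(\La,\eta)>0$. Hence $\pr{i}{\La-\gamma}\geq1$ for some $i$ in the support of $\eta$. Apply \eqref{eq:step} with $r=1$ and use induction on the height of $\eta$.
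\end{proof}

\subsection{Good idempotents}

\begin{defn}
A nonzero even idempotent $e\in R^\La(\gamma)$ of degree zero is \emph{good} if $B=eR^\La(\gamma)e$ is nonnegatively graded with $B_0=\F e$. In particular $B$ is then local.
\end{defn}

Concatenation of words gives a homomorphism $R^\La(\gamma)\otimes R(\eta)\to R^\La(\gamma+\eta)$, and we denote elements and their images alike. The following statement is in the spirit of the theory of highest weight objects of Chuang and Rouquier \cite{CR}.

\begin{prop}\label{prop:corner}
Let $e\in R^\La(\gamma)$ be good with corner $B$, and put $P=R^\La(\gamma)e$. Let $J\subseteq I$ satisfy $E_jP=0$ for all $j\in J$, and let $\La'$ be the restriction of $\La-\gamma$ to $J$. For $\eta\in Q^+$ supported in $J$, put $C=(e\otimes1)R^\La(\gamma+\eta)(e\otimes1)$.
\begin{enumerate}
\item The weight $\La'$ is dominant, $B\otimes R(\eta)$ maps onto $C$, and $\dim_tC=\dim_tB\cdot\dim_tR^{\La'}(\eta)$.
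\item If $B=\F$, then $C\cong R^{\La'}(\eta)$.
\item If $\eta=\al_i$ and $m=\pr{i}{\La'}$, then $C\cong(B\otimes\F[x])/(x^m-\sum_{s<m}g_sx^s)$ for some $g_s\in B$ of degree $(m-s)d_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Dominance follows from the integrability of $V(\La)$. By the basis theorem, $C$ is spanned by elements $(e\otimes1)g\tau_wg'(e\otimes1)$, where $g,g'\in R^\La(\gamma)\otimes R(\eta)$ and $w$ is a minimal double coset representative for the corresponding Young subgroup. If $w\neq1$, then $w$ moves the last letter of the first factor into the second factor. That letter must lie in $J$, so the element is zero because $E_jP=0$ for $j\in J$. This proves surjectivity.

Next, $C$ is the direct sum of the spaces $eE_{j_1}\cdots E_{j_r}F_{i_r}\cdots F_{i_1}P$ over all pairs of words of content $\eta$. Move the functors $E_j$ to the right by Theorem~\ref{thm:KKO}. In the graded Grothendieck group, with parity ignored, the result is a multiple of $[P]$, and the coefficient depends only on the two words and on $\La'$. The same calculation for the module $\F$ over $R^{\La'}(0)$ computes $\dim_tR^{\La'}(\eta)$.

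(3) The module $E_iF_iP$ is a sum of $m$ shifts of $P$, so $C$ is a free left $B$-module of rank $m$. Thus $C/B_{>0}C$ is an $m$-dimensional graded quotient of $\F[x]$. It follows that $1,x,\dots,x^{m-1}$ is a $B$-basis of $C$, which gives the presentation.

(2) By (3), $e\otimes x^{\pr{j}{\La'}}$ vanishes in $R^\La(\gamma+\al_j)$ for each $j\in J$. Hence the surjection $R(\eta)\to C$ factors through $R^{\La'}(\eta)$. The dimensions agree by (1).
\end{proof}

The algebra $R(r\al_i)$ is an ordinary or odd nilHecke algebra. It is a graded matrix algebra over its corner at a primitive even idempotent $\epsilon_r$ of degree zero. The corner of $R^{m\La_i}(r\al_i)$ at $\epsilon_r$ is the ordinary or odd cohomology ring of a Grassmannian, whose graded dimension is the Gaussian binomial coefficient $\binom mr_{t^{d_i}}$; see \cite{EKL}.

Suppose now that $e\in R^\La(\gamma)$ is good, $E_iP=0$ and $1\leq r\leq m=\pr{i}{\La-\gamma}$. By Proposition~\ref{prop:corner}(1), the idempotent $e\otimes\epsilon_r\in R^\La(\gamma+r\al_i)$ is good, and its corner has graded dimension
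\begin{equation}\label{eq:gauss}
\dim_tB\cdot\binom mr_{t^{d_i}}.
\end{equation}
We call the passage from $e$ to $e\otimes\epsilon_r$ the \emph{step} $i^{(r)}$, or the step $i$ when $r=1$.

\begin{cor}\label{cor:exist}
Every nonzero $R^\La(\gamma)$ has a good idempotent such that $\dim_tB$ is a product of Gaussian binomial coefficients and has degree $\df(\gamma)$. If $R^\La(\gamma-\al_i)\neq0$, one of the factors can be taken to be $\binom{m}{r}_{t^{d_i}}$ with $r\geq1$ and $m=\pr{i}{\La-\gamma}+2r$.
\end{cor}

\begin{proof}
If $\gamma\neq0$, then $R^\La(\gamma-\al_i)\neq0$ for some $i$. For any such $i$, take $r$ maximal with $R^\La(\gamma-r\al_i)\neq0$. Use induction on the height, followed by the step $i^{(r)}$. The degree is given by \eqref{eq:def}.
\end{proof}

\begin{cor}\label{cor:levi}
Let $\la=\La-\gamma\in W\La$, and suppose that the restriction $\La'$ of $\la$ to $J\subseteq I$ is dominant. For every $\eta\in Q^+$ supported in $J$, the algebra $R^{\La'}(\eta)$ is a corner of $R^\La(\gamma+\eta)$.
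\end{cor}

\begin{proof}
Since $\df(\gamma)=0$, there is a good idempotent with $B=\F$, and \eqref{eq:test} applies to every $j\in J$. Now use Proposition~\ref{prop:corner}(2).
\end{proof}

\begin{lem}\label{lem:tower}
In the situation of Proposition~\ref{prop:corner}(3), the algebra $C$ is wild if either
\begin{enumerate}
\item $B\neq\F$ and the least positive degree $d$ occurring in $B$ satisfies $d\leq(m-2)d_i$; or
\item $B=\F[y]/(y^N)$ with $\deg y=1$ and $N\geq3$, while $m=2$ and $d_i\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $B$ has a graded superalgebra quotient $\F[u]/(u^2)$ with $\deg u=d$. Over this quotient the relation for $x$ lies in the ideal $(x^3,ux^2)$, by degrees. In (2), the relation lies in the ideal $(x^2,xy^2,y^3)$. In both cases $C$ maps onto $\mathcal W_+$ or $\mathcal W_-$.
\end{proof}

Finally, let $\beta=\beta_1+\dots+\beta_r$ be the decomposition according to the connected components of the support. Crossings between different components are invertible, and
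\begin{equation}\label{eq:tensor}
R^\La(\beta)\ \text{ is Morita equivalent to }\ R^\La(\beta_1)\otimes\dots\otimes R^\La(\beta_r);
\end{equation}
see \cite[Section 4]{LS}.

\section{Blocks of finite or tame type}\label{sec:nonwild}

In this section and the next, the diagram is $[0,k]$ of type $\tB$, $\tA$ or $\tD$, and $\La=\sum m_i\La_i$.

\subsection{The case $\beta=\si$}
A monomial basis of $R^\La(\si)$ was found by Hu and Shi \cite{HS}. We need its relations.

A word of content $\si$ orients the diagram: an edge points from $i$ to $j$ if $i$ precedes $j$. Words with the same orientation differ by exchanges of non-adjacent vertices, so their idempotents are equivalent. Choose one idempotent $e_o$ for each orientation $o$. The corner $A$ of $R^\La(\si)$ at $\sum_oe_o$ is Morita equivalent to $R^\La(\si)$.

Let $y_i$ be the generator $x_a$ at the position of the letter $i$, and let $\mathcal P$ be the skew polynomial ring in $y_0,\dots,y_k$. Put $y=y_0$, $z=y_k$ and $Q_i=Q_{i,i+1}(y_i,y_{i+1})$. We attach $Q_i$, which is central in $\mathcal P$, to the edge $\{i,i+1\}$.

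\begin{lem}\label{lem:orient}
The $\mathcal P$-module $e_oAe_{o'}$ is generated by one element $\tau_{oo'}$, which commutes with each $y_i$ up to sign. Its annihilator is generated by the elements
\[
y_j^{m_j}\prod Q_i\qquad(0\leq j\leq k),
\]
where the product is over the edges pointing into $j$ in both $o$ and $o'$. Moreover, $\tau_{oo''}\tau_{o''o'}$ equals $\pm\tau_{oo'}$ times the product of the $Q_i$ over the edges on which $o$ and $o'$ agree and $o''$ differs.
\end{lem}

\begin{proof}
No letter is repeated, so the relations of $R(\si)$ have no correction terms. By the basis theorem $e_oR(\si)e_{o'}$ is free of rank one over $\mathcal P$. The product formula follows because each double crossing contributes its polynomial $Q_{ij}$. The cyclotomic ideal is generated by the $y_j^{m_j}e_{o''}$ with $j$ a source of $o''$. For fixed $j$, every product $\tau_{oo''}y_j^{m_j}\tau_{o''o'}$ is a multiple of the displayed element times $\tau_{oo'}$. Equality up to sign holds when $o''$ is obtained from $o$ by turning the edges at $j$ outwards.
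\end{proof}

Thus $e_o\neq0$ exactly when $m_j>0$ for all sources $j$ of $o$. Since $\tau_{oo'}$ has positive degree for $o\neq o'$, the algebra $A$ is basic and each nonzero $e_o$ is good. Let $o^j$ be the orientation whose only source is $j$, and let $A^j$ be the corner at $e_{o^j}$.

\begin{prop}\label{prop:sigma}
Let the type be $\tB$ or $\tA$, and let $m_k\geq1$.
\begin{enumerate}
\item If $\La=m\La_k$, then $A\cong\F[y]/(y^{md_k})$, which has finite type.
\item If $k\geq1$ and $\La=\La_0+m\La_k$, then $A$ has finite type when $m=1$ and $d_k=d_1$, and is tame otherwise.
\item If $k\geq1$ and $\La=\om_{k-1}+\La_k$, then $A$ is tame.
\item In all other cases $A$ is wild.
\end{enumerate}
\end{prop}

\begin{proof}
All presentations below are read off from Lemma~\ref{lem:orient}.

(1) Only $o^k$ survives. All $Q_i$ vanish, so $z=y^{d_k}$, and $z^m=0$.

(2) The surviving orientations are $0\to\dots\to s\leftarrow\dots\leftarrow k$ for $s\in[0,k]$. Denote their idempotents by $e_s$. If $|s-s'|\geq2$, a vertex strictly between $s$ and $s'$ gives the relation $1=0$, so $e_sAe_{s'}=0$. Let $\phi_s$ and $\psi_s$ be the generators of $e_{s+1}Ae_s$ and $e_sAe_{s+1}$, and put $u=ye_0$. Then
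\[
\psi_s\phi_s=\pm Q_se_s,\qquad \phi_{s-1}\psi_{s-1}=\pm Q_{s-1}e_s .
\]
On $e_s$ we have $y_i=0$ for $i<s$ and $Q_i=0$ for $i>s$. Hence $y_s=-Q_{s-1}$ if $s\geq1$, and $y_{s+1},\dots,y_k$ are polynomials in $y_s$ and $Q_s$. Therefore the $e_s,\phi_s,\psi_s$ and $u$ generate $A$. Since $ye_1=0$, we have $\phi_0u=u\psi_0=0$. By Lemma~\ref{lem:tame}(1) with $v=0$, the algebra $A$ is not wild.

Now $e_0Ae_0=\F[y,y_1]/(yQ_0,y_1^N)$ with $N=md_k/d_1$. If $N\geq2$, this corner needs two generators, so $A$ has infinite type. If $N=1$, then $y_ie_s=0$ for all $i\neq s$. Thus $\psi_0\phi_0=\pm u^{d_1}$ and $\psi_s\phi_s=\pm\phi_{s-1}\psi_{s-1}$ for $0<s<k$. Rescaling the arrows removes the signs. Together with the zero relations above, these are the relations of the Brauer tree algebra of a line with an exceptional vertex of multiplicity $d_1$ at one end. So $A$ has finite type.

(3) Only $e_0=e_{o^k}$ and $e_1=e_{o^{k-1}}$ survive, and
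\[
e_0Ae_0=\F[y]/(y^{d_k+2}),\qquad e_1Ae_1=\F[y,z]/(y^2,z^2).
\]
Put $u=ye_0$ and $v=ye_1$, and let $\phi,\psi$ be the two generators $\tau_{oo'}$ with $o\neq o'$. Then $\phi\psi=\pm ze_1$, $\psi\phi=\pm u^{d_k}$, $\phi u=v\phi$, $u\psi=\psi v$ and $v^2=0$. Lemma~\ref{lem:tame}(3) applies, and $e_1Ae_1$ has infinite type.

(4) Here $\La\supseteq\om_j+\La_k$ for some $j<k$. Passing to a quotient, we are left with two situations.

Suppose first that $\La=\om_j+\La_k$ with $j\leq k-2$. Let $o$ be obtained from $o^j$ by reversing the last edge. Then $e_oAe_o=\F[y,y_{k-1}]/(y^2,y_{k-1}^{1+d_k/2})$, which maps onto $\mathcal W_+$ in type $\tA$. In type $\tB$ we also have $A^j=\F[y,z]/(y^2,z^2)$, and both spaces between $o$ and $o^j$ are isomorphic to $\F[y]/(y^2)$. The two products of their generators are $\pm y_{k-1}e_o$ and $\pm ze_{o^j}$. So the corner at $e_o+e_{o^j}$ is $Z\otimes\F[y]/(y^2)$, which is wild.

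Otherwise $\La=\om_{k-1}+\La_k+\La_i$ with $i\in\{0,k-1,k\}$. If $i=k$, then $A^{k-1}=\F[y,z]/(y^2,z^3)$. If $i\neq k$, then $A^{k-1}/(y^3)=\F[y,z]/(y^3,z^2-czy^2)$ with $c\in\{0,1\}$. Both algebras map onto $\mathcal W_+$.
\end{proof}

In type $\tB$, the algebra in (3) already occurs in the non-super setting; compare case (t7) of \cite{AHSW}.

\begin{prop}\label{prop:sigmaD}
Let the type be $\tD$ and $\La\neq0$, so that $\si=\delta$. Then $R^\La(\delta)$ has finite type if $\La=\La_0$ or $\La_k$. It is tame if $\La=\La_0+\La_k$, or if $\La=m\La_j$ with $md_j\geq2$. Otherwise it is wild.
\end{prop}

\begin{proof}
Let $\La=m\La_j$, where $j<k$ after reversal. Then
\begin{equation}\label{eq:Ddelta}
A=A^j=\F\langle y,z\rangle/(yz+zy,\ y^2-z^2,\ y^{md_j}).
\end{equation}
This is $\F[z]/(z^2)$ if $md_j=1$. Otherwise it needs two generators. It is special biserial because the elements $y\pm\sqrt{-1}z$ have square zero.

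Let $\La=\La_0+\La_k$. Argue as in Proposition~\ref{prop:sigma}(2). Now $y_ie_s=0$ for $i\neq s$, and there is one more generator $v=ze_k$. Lemma~\ref{lem:tame}(1) applies. All arrows of $\Gamma_k$ are nonzero in $A$ and have degree one, so $\Gamma_k$ is the quiver of $A$. Its separated quiver is a cycle, so $A/\rad^2A$ has infinite type.

In the remaining cases we have, up to reversal, $\La\supseteq\om_j+\La_i$ for some $j<i\leq k$. For $\La=\om_j+\La_i$ we find $A^j=\F\langle y,z\rangle/(yz+zy,y^2,z^N)$, with $N=3$ if $i=k$ and $N=4$ if $i<k$. This maps onto $\mathcal W_-$.
\end{proof}

\subsection{Two further blocks in type $\tA$}
For Brauer tree algebras in level one and weight one, compare the work of Kleshchev and Livesey \cite{KL}.

\begin{prop}\label{prop:twoA}
In type $\tA$, the algebra $R^{\La_0}(\delta)$ has finite type. If $k\geq2$, then $R^{\La_{k-1}}(\si+\al_{k-1})$ is tame.
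\end{prop}

\begin{proof}
We apply Corollary~\ref{cor:levi} with $J=[0,k-1]$ and $\eta=\si_{k-1}$.

The weight $s_k\cdots s_0\La_0=\La_0-\si$ restricts to $\La_0+\La_{k-1}$ if $k\geq2$, and to $3\La_0$ if $k=1$. By Proposition~\ref{prop:sigma} and its proof, $R^{\La_0}(\delta)$ has a corner of finite type with $k$ simple modules. The defect of $\delta-\al_i$ is $0$ for $i<k$ and negative for $i=k$, so $\dim V(\La_0)_{\La_0-\delta}\leq k$. Hence the corner is Morita equivalent to the whole algebra.

The weight $s_ks_{k-1}\La_{k-1}$ restricts to $\om_{k-2}+\La_{k-1}$. So the words beginning with $(k-1,k)$ give a tame corner of the second algebra, by Proposition~\ref{prop:sigma}(3). Suppose that $e(\nu)\neq0$. Then $\nu_1=k-1$. If the second letter $k-1$ came before $k$, an initial segment of $\nu$ would give a weight $\la$ of the vector representation of $B_k$ with $\pr{k-1}{\la}\leq-2$, which is impossible. So $k$ can be moved to the second position by invertible crossings. Again the corner is Morita equivalent to the whole algebra.
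\end{proof}

\subsection{Two blocks of defect two}

\begin{prop}\label{prop:deftwo}
The algebra $R^{\om_{k-1}}(\si_{k-1}+\si_k)$ in type $\tB$ with $k\geq1$ is tame. So is $R^{\La_0}(2\delta)$ in type $\tD$.
\end{prop}

\begin{proof}
Denote the algebra by $R^\La(\beta)$ and put $\mu=\La-\beta$. Let $p=0$ in the first case and $p=k$ in the second, and let $p'$ be the neighbour of $p$. We have $\df(\beta)=2$, $\df(\beta-\al_p)=1$, and $\df(\beta-\al_i)=0$ for $i\neq p$.

\emph{Step 1: the projective modules.} Each $\mu+\al_i$ is a weight of multiplicity one. In the first case this holds because $V(\La)$ is the adjoint representation and $\mu=0$. In the second case $\mu+\al_k=s_{k-1}\cdots s_0(\La_0-\delta)$ has multiplicity one by \eqref{eq:Ddelta}. The other weights lie in $W\La_0$: with $\si_{-1}=0$, we have $\La_0-\si_{k-1}-\si_{k-2}\in W\La_0$ and
\[
\mu+\al_{k-1}=s_k(\La_0-\si_{k-1}-\si_{k-2}),\qquad \mu+\al_i=s_{i+1}s_i(\mu+\al_{i+1})\quad(i<k-1).
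\]

So $R^\La(\beta-\al_i)$ has a unique indecomposable projective module $N_i$. By Corollary~\ref{cor:exist} it is generated by a good idempotent, whose corner is $\F$ for $i\neq p$ and $\F[v]/(v^2)$ with $\deg v=1$ for $i=p$. By \eqref{eq:test} we may apply the step $i$. This gives a good idempotent $e_i\in R^\La(\beta)$ generating $P_i=F_iN_i$. The regular module is $\bigoplus_iF_iR^\La(\beta-\al_i)$, so $R^\La(\beta)$ is Morita equivalent to its corner $A$ at $\sum_ie_i$.

By Proposition~\ref{prop:corner}, $\dim_te_pAe_p=(1+t)^2$. In particular $A$ has infinite type. For $i\neq p$ we get $e_iAe_i\cong\F[x]/(x^2)$, except that $e_0Ae_0=\F[u]/(u^3)$ in the second case.

\emph{Step 2: the Cartan matrix.} Let $n_i\in V(\La)$ be the class of $N_i$. For $i\neq j$,
\[
\dim e_iAe_j=(F_in_i,F_jn_j)=(E_jn_i,E_in_j).
\]
If $i,j$ are not adjacent, then $\df(\beta-\al_i-\al_j)<0$, so this number is zero.

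Let $i,j$ be adjacent. Then $\pr{j}{\mu+\al_i}$ equals $-2$ for $j=p$ and $-1$ otherwise. By \eqref{eq:def} we have $F_jn_i=0$, so
\[
(E_jn_i,E_jn_i)=-\pr{j}{\mu+\al_i}(n_i,n_i).
\]
This is $2$ if $p\in\{i,j\}$ and $1$ otherwise. The vectors $E_jn_i$ and $E_in_j$ lie in a one-dimensional weight space, since $\mu+\al_i+\al_j=s_j(\mu+\al_i)$ when $j\neq p$. Hence $\dim e_iAe_j$ is $2$ if $p\in\{i,j\}$ and $1$ otherwise.

It follows that the $P_i$ are pairwise non-isomorphic. The algebra $A$ is self-injective, and its Nakayama permutation preserves the Cartan matrix. This permutation is therefore an automorphism of the path $[0,k]$ fixing the end $p$, so it is trivial. Thus the socles of $Ae_i$ and $e_iA$ lie in $e_iAe_i$. Consequently,
\begin{equation}\label{eq:pairing}
0\neq g\in e_jAe_i\quad\Longrightarrow\quad (e_iAe_j)g\neq0\ \text{ and }\ g(e_iAe_j)\neq0.
\end{equation}

\emph{Step 3: generators and relations.} For adjacent $i,j\neq p$, take basis vectors of $e_iAe_j$ and $e_jAe_i$ as arrows. Their two products are nonzero by \eqref{eq:pairing}.

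The projective module $E_pP_{p'}$ is a sum of copies of $N_p$. Hence $e_pAe_{p'}$ is free over $\F[v]/(v^2)$, and it has a basis $\phi,v\phi$. Choose $\psi\in e_{p'}Ae_p$ with $\psi v\phi\neq0$. If $\dim e_{p'}Ae_{p'}=2$, then $\psi\phi=c\psi v\phi$ for a scalar $c$. In that case we replace $\psi$ by $\psi-c\psi v$, so that $\psi\phi=0$.

The elements $\psi,\psi v$ form a basis of $e_{p'}Ae_p$. Since $\rad^3(e_pAe_p)=0$, we have $v\phi\psi v=0$. So \eqref{eq:pairing} with $g=v\phi$ gives $v\phi\psi\neq0$. As $v^2=0$, it follows that $e_p,v,\phi\psi,v\phi\psi$ is a basis of $e_pAe_p$.

We have shown that $A$ is a quotient of $\F\Gamma_k$ with the loop $v$ at $p$. In the first case the vertices are numbered backwards and $u=0$. Paths between non-adjacent vertices vanish by Step 2. In the second case with $k\geq2$, the spaces $e_1Ae_0$ and $e_0Ae_1$ are one-dimensional and $u$ is nilpotent, so $\phi_0u=u\psi_0=0$. Thus Lemma~\ref{lem:tame}(2) applies, except in the second case with $k=1$. There $\psi\phi\in u\F[u]$, and the nilpotency of $u$ forces $\phi u\in\F v\phi$ and $u\psi\in\F\psi v$. So Lemma~\ref{lem:tame}(3) applies.
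\end{proof}

\section{Wild blocks}\label{sec:wild}

We call a pair $(\La,\gamma)$ wild if $R^\La(\gamma)$ is wild.

\subsection{Wild local corners}

\begin{lem}\label{lem:Gr}
The pair $(4\La_0,2\al_0)$ is wild.
\end{lem}

\begin{proof}
In $R(2\al_0)$ put $\tau=\tau_1$, $y=x_1-x_2$ and $w=x_1x_2$. Then $yw=-wy$, $\tau y=y\tau$, $\tau w=-w\tau$ and $y^2=x_1^2+x_2^2$. We may take $\epsilon_2=\tau x_1$. The corner $\epsilon_2R(2\al_0)\epsilon_2$ is the ring of odd symmetric polynomials \cite{EKL}, with basis $y^aw^b\epsilon_2$ ($a,b\geq0$). Its graded dimension is $1+t+2t^2+2t^3+\cdots$. Its image $B$ in the cyclotomic quotient has graded dimension $1+t+2t^2+t^3+t^4$.

From $\tau x_1^2=y+x_2^2\tau$ we get $\tau x_1^4=y^3+x_2^4\tau$, and hence $\tau x_1^4\tau=y^3\tau$. So $y^3\epsilon_2$ vanishes in $B$, and it spans the kernel in degrees at most three. Therefore
\[
B/B_{\geq4}\cong\F\langle w,y\rangle/(wy+yw,\ w^2,\ wy^2,\ y^3)=\mathcal W_-.\qedhere
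\]
\end{proof}

\begin{lem}\label{lem:chains}
The pairs in the following table are wild. Here $\mathbf w$ stands for the sequence $1,2,\dots,k,\dots,2,1$, and $j<k$ in the last row.
{\small
\[
\begin{array}{c|l|l|l}
\text{type}&(\La,\gamma)&\text{steps}&\text{values of }m\\ \hline
\tB&(3\La_0,\si_0+\si_1)&0,1,0&3,1,3\\
\tA&(\om_0,\delta)&0,\mathbf w,0&2,1,\dots,1,4\\
\tA&(\La_0,2\delta)&0,\mathbf w,0^{(2)},\mathbf w,0&1,\dots,1,3,1,\dots,1,3\\
\tD&(\La_0+\La_k,2\delta)&k,\dots,1,0^{(2)},1,\dots,k&1,\dots,1,3,1,\dots,1,3\\
\tD&(\La_0,3\delta)&0,\dots,k,\ 0,\dots,k-1,k^{(2)},&1,\dots,1,2,\ 1,\dots,1,2,\\
&&\qquad k-1,\dots,0&\qquad1,\dots,1,3\\ \hline
\tB&(\om_0,\si_0+\si_1+\si_2)&0,1,2,0,1,0&2,1,1,2,1,2\\
\tD&(\om_j,\delta+\si_j)&j,\dots,0&1,\dots,1,2
\end{array}
\]}
\end{lem}

\begin{proof}
In all rows but the last, start from $1\in R^\La(0)$. In the last row, start from the good idempotent of $R^{\om_j}(\delta)$ whose corner is \eqref{eq:Ddelta}, of graded dimension $(1+t)^2$. Then perform the listed steps. The last column records the number $m$ at each step; a run of ones may be empty.

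Before each step the defect is at most two and $m\geq1$. Whenever the defect equals two, the step has $m\geq2$ or $d_i\geq2$. So every step is allowed by \eqref{eq:test}, and \eqref{eq:gauss} computes the graded dimensions.

In the first five cases, the corner before the last step has graded dimension $1+t$ or $1+t+t^2$, and the last step has $m\geq3$. Lemma~\ref{lem:tower}(1) applies. In the last two cases the final corner has graded dimension $(1+t)^3$, so it needs three generators.
\end{proof}

\subsection{Families of wild pairs}

\begin{prop}\label{prop:wildB}
The following pairs are wild. In \textup{(W1)--(W3)} the support of the second entry is assumed to have type $\tB$.
\begin{enumerate}
\item[(W1)] $(\om_i+\om_j,\ \si_i+\si_j)$ for $i\leq j$.
\item[(W2)] $(\La_0+\om_j,\ \si_j+\si_{j+1})$.
\item[(W3)] $(\om_j,\ \si_j+\si_{j+1}+\si_{j+2})$.
\item[(W4)] $(\La_i+\La_j,\ \si_{j+1}+\al_{[i,j]})$ for $1\leq i\leq j<k$, in all three types.
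\item[(W5)] $(3\om_j,\ \si_j+\al_j)$ for $0\leq j\leq k$, in types $\tB$ and $\tA$.
\end{enumerate}
\end{prop}

\begin{proof}
For (W1)--(W3), restrict to the support and use coordinates in which $\al_0=\varepsilon_0$ and $\al_s=\varepsilon_s-\varepsilon_{s-1}$. Then $\si_s=\varepsilon_s$, $\om_s=\sum_{r\geq s}\varepsilon_r$, and $W$ acts by signed permutations. With exponents denoting repetition, the orbit $W\La$ contains, respectively,
\[
(2,0^i,1^{j-i}),\qquad \big(\tfrac32,\tfrac32,(\tfrac12)^j\big),\qquad (1,1,1,0^j).
\]
Apply Corollary~\ref{cor:levi} to these weights, with $J=\{0\}$, $[0,1]$ and $[0,2]$. We obtain the corners $R^{4\La_0}(2\al_0)$, $R^{3\La_0}(\si_0+\si_1)$ and $R^{\om_0}(\si_0+\si_1+\si_2)$. They are wild by Lemmas~\ref{lem:Gr} and~\ref{lem:chains}.

For (W4), the reflection in $\al_{[i,j]}$ sends $\La$ to $\La-2\al_{[i,j]}$. On $J=[0,i-1]\cup\{j+1\}$ this weight restricts to $2\om_{i-1}+m\La_{j+1}$ with $m\geq2$. Take $\eta=\si_{i-1}+\al_{j+1}$. By \eqref{eq:tensor} and Proposition~\ref{prop:sigma}(1), the resulting corner is Morita equivalent to $\F[y]/(y^4)\otimes\F[x]/(x^m)$. This maps onto $\mathcal W_+$ or $\mathcal W_-$.

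For $j=0$, (W5) follows from Lemma~\ref{lem:Gr}. For $j\geq1$, the algebra $R^{3\La_j}(\si_j)$ has a good idempotent with corner $\F[y]/(y^{3d_j})$. Every word $\nu$ with $e(\nu)\neq0$ begins with $j$, so $E_j$ kills all modules. As $\pr{j}{3\La_j-\si_j}=2$, Lemma~\ref{lem:tower}(2) applies.
\end{proof}

\begin{prop}\label{prop:wildA}
In type $\tA$ the following pairs are wild.
\begin{enumerate}
\item[(W6)] $(\om_j,\delta)$ for $j\in\{0,k-1,k\}$.
\item[(W7)] $(2\La_k,\ \si+\al_{k-1}+\al_k)$ and $(\om_{k-1}+\La_k,\ \si+\al_{k-1})$.
\item[(W8)] $(\La_k,\ \si+\al_{k-2}+2\al_{k-1}+\al_k)$ for $k\geq3$.
\item[(W9)] $(\La_{k-1},\ \si+\al_{k-3}+2\al_{k-2}+3\al_{k-1}+\al_k)$ for $k\geq4$.
\item[(W10)] $(\La,\ \si+\al_{[a,k-1]})$, where $1\leq a<k$, $m_a=1$, $m_i=0$ for $i>a$, and $\La\neq\La_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The pair $(\om_0,\delta)$ is in Lemma~\ref{lem:chains}. For the others, apply Corollary~\ref{cor:levi} with $J=[0,k-1]$, which has type $\tB$, and the following data. In the first row $k\geq2$.
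{\small
\[
\begin{array}{c|l|l|l|l}
&\La&\gamma&\La'&\eta\\ \hline
\text{(W6)}&\La_{k-1}&\al_{k-1}+\al_k&\om_{k-2}+\om_{k-1}&\si_{k-2}+\si_{k-1}\\
\text{(W6)}&\La_k&\al_k&2\om_{k-1}&2\si_{k-1}\\
\text{(W7)}&2\La_k&2\al_k&4\om_{k-1}&\si_{k-1}+\al_{k-1}\\
\text{(W7)}&\om_{k-1}+\La_k&\al_k&3\om_{k-1}&\si_{k-1}+\al_{k-1}\\
\text{(W8)}&\La_k&2\al_{k-1}+2\al_k&2\La_{k-2}&\si_{k-1}+\al_{k-2}\\
\text{(W9)}&\La_{k-1}&\al_{k-2}+3\al_{k-1}+2\al_k&\La_{k-3}+\La_{k-2}&\si_{k-1}+\al_{[k-3,k-2]}\\
\text{(W10)}&\La&\al_{[a,k]}&\La-\La_a+\om_{a-1}+\La_{k-1}&\si_{k-1}
\end{array}
\]}
In each row $\La-\gamma=w\La$, where $w$ is, in order,
\[
s_ks_{k-1},\quad s_k,\quad s_k,\quad s_k,\quad s_ks_{k-1}s_k,\quad s_ks_{k-1}s_{k-2}s_ks_{k-1},\quad s_k\cdots s_a.
\]
The pair $(\La',\eta)$ is wild by (W1) in the first two rows, by (W5) in the next two, and by (W4) in the next two. In the last row $\La'\supseteq\om_{a-1}+\La_{k-1}$, and $\La'\neq\om_{k-2}+\La_{k-1}$ because $\La\neq\La_{k-1}$. So Proposition~\ref{prop:sigma}(4) applies.
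\end{proof}

\section{Representation type criteria for Hecke-Clifford superalgebras}\label{sec:criteria}

By Proposition~\ref{prop:mono}(1), it is enough to treat nonzero algebras $R^\La(\beta)$ with $\La-\beta$ dominant. If $\beta=0$, the algebra is $\F$. Otherwise we discard the vertices outside the support of $\beta$, together with the corresponding coefficients of $\La$.

\subsection{Connected support}
The following is our main result.

\begin{thm}\label{thm:main}
Let $\beta$ have support $[0,k]$ of type $\tB$, $\tA$ or $\tD$. Let $\La$ be a dominant weight on $[0,k]$ such that $R^\La(\beta)\neq0$ and $\La-\beta$ is dominant. In type $\tD$, pairs are listed up to reversal.

The algebra $R^\La(\beta)$ has finite type if and only if $(\La,\beta)$ is one of the following:
\begin{enumerate}
\item[(F1)] $(m\La_k,\si)$, in type $\tB$ or $\tA$;
\item[(F2)] $(\La_0+\La_k,\si)$, in type $\tB$ with $k\geq1$ or in type $\tA$ with $k=1$;
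\item[(F3)] $(\La_0,\delta)$, in type $\tA$ or $\tD$.
\end{enumerate}
It is tame if and only if $(\La,\beta)$ is one of the following:
\begin{enumerate}
\item[(T1)] $(\La_0+m\La_k,\si)$ with $k,m\geq1$, in type $\tB$ or $\tA$, and not in \textup{(F2)};
\item[(T2)] $(\om_{k-1}+\La_k,\si)$ with $k\geq1$, in type $\tB$ or $\tA$;
\item[(T3)] $(\La_0+\La_k,\delta)$, or $(m\La_j,\delta)$ with $md_j\geq2$, in type $\tD$;
\item[(T4)] $(\La_{k-1},\si+\al_{k-1})$ with $k\geq2$, in type $\tA$;
\item[(T5)] $(\om_{k-1},\si_{k-1}+\si_k)$ with $k\geq1$, in type $\tB$;
\item[(T6)] $(\La_0,2\delta)$, in type $\tD$.
\end{enumerate}
In all other cases it is wild.
\end{thm}

\begin{proof}
Section~\ref{sec:nonwild} shows that the listed pairs have the stated types, and it settles the case $\beta=\si$. Suppose that $\beta=\sum b_i\al_i\neq\si$ and that $R^\La(\beta)$ is not wild. By Proposition~\ref{prop:mono}(2), there is no wild pair $(\La',\gamma)$ with $\La\supseteq\La'$ and $\gamma\leq\beta$. We show that $(\La,\beta)$ is one of (F3), (T4), (T5), (T6).

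We first rewrite dominance. Put $c_i=b_i$, except that $c_k=2b_k$ in type $\tA$. Define
\[
\Delta_0=0,\qquad \Delta_i=c_i-c_{i-1}\quad(1\leq i\leq k),\qquad
\Delta_{k+1}=\begin{cases}-b_k&\text{in type }\tB,\\ 0&\text{otherwise.}\end{cases}
\]
Let $n_i=m_i$ at even vertices and $n_i=\lfloor m_i/2\rfloor$ at odd vertices. The inequalities $\pr{i}{\La-\beta}\geq0$ become
\begin{equation}\label{eq:convex}
\Delta_i-\Delta_{i+1}\leq n_i\qquad(0\leq i\leq k).
\end{equation}

Let $a$ be the largest index with $m_a>0$. In types $\tB$ and $\tA$, apply Proposition~\ref{prop:sigma} to $\si_a\leq\beta$. It shows that $\La=\om_{a-1}+\La_a$, or $\La=\kappa\La_0+n\om_a$ with $\kappa\in\{0,1\}$ and $n\geq0$. In type $\tD$, apply Proposition~\ref{prop:sigmaD} to $\delta\leq\beta$. After reversal, $\La=\La_0+\La_k$ or $\La=m\La_a$ with $a<k$. This leaves three cases.

\smallskip\noindent\textbf{Case 1:} $\La=\La_0$, or the type is $\tD$ and $\La=\La_0+\La_k$. All $n_i$ vanish, so all $\Delta_i$ vanish by \eqref{eq:convex}. Hence the type is affine and $\beta$ is a multiple of $\delta$. Lemma~\ref{lem:chains} leaves only (F3) and (T6).

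\smallskip\noindent\textbf{Case 2:} $\La=\kappa\La_0+n\om_a$ with $n\geq1$, where $a<k$ in type $\tD$. Here \eqref{eq:convex} gives
\[
0=\Delta_0\leq\dots\leq\Delta_a\leq\Delta_{a+1}+n,\qquad \Delta_{a+1}\leq\dots\leq\Delta_{k+1}\leq0.
\]
So $c_a$ is the largest $c_i$, and $c_a\geq2$. If $0<a<k$, then (W4) with $i=j=a$ forces $n=1$.

\emph{Type $\tD$.} If $a>0$, then $n=1$ gives $\Delta_a=0$ or $\Delta_{a+1}=0$, and after reversal we may assume $\Delta_a=0$. This also holds if $a=0$. Thus $b_0=\dots=b_a\geq2$ and $\beta\geq\delta+\si_a$, contrary to Lemma~\ref{lem:chains}.

\emph{Type $\tB$.} Here $\Delta_{k+1}\leq-1$. If $n=1$, then $\Delta_i=0$ for $i\leq a$ and $\Delta_i=-1$ for $i>a$. So $\beta=\si_a+\dots+\si_k$, and $a<k$ since $\beta\neq\si$. By (W2) and (W3) we have $\kappa=0$ and $a=k-1$, which is (T5).

If $n\geq2$, then $a\in\{0,k\}$ and $b_a\geq2$. The case $a=0$ is excluded by (W1). If $a=k$, then $n=2$ by (W5). This gives $\Delta_k\leq2-b_k\leq0$, so $\beta\geq2\si$, contrary to (W1).

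\emph{Type $\tA$ with $a<k$.} We have $b_i\geq2b_k\geq2$ for $a\leq i<k$. If $a=0$, then $\beta\geq\delta$, contrary to (W6). So $a\geq1$ and $n=1$, and (W10) gives $\La=\La_{k-1}$. Now
\[
0\leq\Delta_1\leq\dots\leq\Delta_{k-1}\leq\Delta_k+1\leq1.
\]
By (W6) we have $b_0=1$. Since $b_{k-1}\geq2$, it follows that $\Delta_{k-1}=1$ and $\Delta_k=0$. If $b_k=1$, we obtain (T4). If $b_k\geq2$, then $b_{k-1-s}\geq4-s$ for $0\leq s\leq k-1$. Hence $k\geq4$, and we contradict (W9).

\emph{Type $\tA$ with $a=k$.} Again $b_0=1$ by (W6), so $\Delta_k\geq1$. If $b_k=1$, this gives $\beta=\si$. Hence $b_k\geq2$ and $b_{k-1}\geq4-n$. Now (W5) excludes $n\geq3$, and (W7) excludes $n=2$. If $n=1$, then $b_{k-s}\geq4-s$ for $1\leq s\leq k$. Hence $k\geq3$, and we contradict (W8).

\smallskip\noindent\textbf{Case 3:} the type is $\tB$ or $\tA$, and $\La=\om_{a-1}+\La_a$ with $a\geq1$. Here
\[
0=\Delta_0\leq\dots\leq\Delta_{a-1}\leq\Delta_a+1\leq\Delta_{a+1}+2,\qquad \Delta_{a+1}\leq\dots\leq\Delta_{k+1}.
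\]

\emph{Type $\tA$.} If $a<k$, then $b_i\geq2$ for $a\leq i<k$, contrary to (W10). If $a=k$, then $b_{k-1}\geq2b_k-1\geq b_k$. So $b_{k-1}$ is the largest coefficient of $\beta$. Thus $b_{k-1}\geq2$, contrary to (W7).

\emph{Type $\tB$.} We have $\Delta_{a+1}\leq-1$ and $\Delta_a\leq0$. So $b_{a-1}$ is the largest coefficient, and $b_{a-1}\geq2$. If $\Delta_{a-1}=0$, then $\beta\geq\si_{a-1}+\si_a$, contrary to (W1). Otherwise $a\geq2$, $\Delta_a=0$ and $\Delta_{a+1}=\dots=\Delta_{k+1}=-1$. Then $b_k=1$ and $b_a=b_{a-1}\geq2$, so $a<k$. This contradicts (W4) with $(i,j)=(a-1,a)$.
\end{proof}

\subsection{Disconnected support}
Here the components may be any finite connected subdiagrams of the diagram in subsection~\ref{subsec:HC}, with or without odd vertices. For a component $\beta_c$ of $\beta$, let $T_c$ be the set of vertices $i$ such that $\La-\beta_c+\al_i$ is a weight of $V(\La)$. Call $\beta_c$ \emph{small} if no two vertices of $T_c$ are adjacent and $\df(\beta_c)=d_i$ for all $i\in T_c$.

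\begin{thm}\label{thm:disconnected}
Suppose that $R^\La(\beta)\neq0$, that $\La-\beta$ is dominant, and that $\beta=\beta_1+\dots+\beta_r$ has $r\geq2$ connected components. Then $R^\La(\beta)$ is tame if $r=2$ and both components are small, and is wild otherwise.
\end{thm}

\begin{proof}
Put $\mu=\La-\beta$. We have $2\df(\beta_c)=(\La+\mu,\beta_c)>0$. By Corollary~\ref{cor:exist}, each factor in \eqref{eq:tensor} has a local corner $B_c\neq\F$, which maps onto a superalgebra $\F[u]/(u^2)$. If $r\geq3$, the tensor product of these corners needs three generators, so it is wild. Let $r=2$.

Suppose that $R^\La(\beta)$ is not wild, and let $i\in T_1$. Choose $B_1$ so that $\dim_tB_1$ has a factor $\binom ms_{t^{d_i}}$ with $s\geq1$ and $m=\pr{i}{\mu}+2s$. If $\dim B_1\geq3$, then either $B_1$ needs two generators or it maps onto $\F[v]/(v^3)$. In both cases $B_1\otimes B_2$ is wild by Lemma~\ref{lem:wildlocal}. So $\dim B_1=2$, which forces $\pr{i}{\mu}=0$ and $\df(\beta_1)=d_i$.

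Suppose that $i,j\in T_1$ are adjacent. Then $d_i=d_j$, so $a_{ij}=a_{ji}$. The value $-2$ is impossible, since $\mu$ would have level zero on the affine component $\{i,j\}$. Thus $a_{ij}=a_{ji}=-1$, and both vertices are even. By \eqref{eq:def}, $\La-\beta_1+\al_i\in W\La$. Its image under $s_j$ restricts to $\La_i+\La_j$ on $\{i,j\}$. By Corollary~\ref{cor:levi}, $R^{\La_i+\La_j}(\al_i+\al_j)\cong Z$ is a corner of $R^\La(\beta_1)$. This contradicts Lemma~\ref{lem:wildlocal}. So $\beta_1$ is small, and likewise $\beta_2$.

Conversely, let $\beta_c$ be small and $i\in T_c$. Then $0\leq\df(\beta_c-\al_i)=-d_i\pr{i}{\mu}$, so both sides vanish. Let $N_i$ be the unique indecomposable projective $R^\La(\beta_c-\al_i)$-module. The modules $F_iN_i$ for $i\in T_c$ form a projective generator, and each has endomorphism algebra $\F[x]/(x^2)$ by Proposition~\ref{prop:corner}. There are no homomorphisms between different ones, because $\df(\beta_c-\al_i-\al_j)<0$ for distinct $i,j\in T_c$. If both components are small, $R^\La(\beta)$ is therefore Morita equivalent to a product of algebras $\F\langle u,v\rangle/(u^2,v^2,uv\mp vu)$. These are special biserial and have infinite type.
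\end{proof}

If the support of $\beta$ is connected and has no odd vertex, then $R^\La(\beta)$ is an ordinary cyclotomic quiver Hecke algebra on a subdiagram of $A^{(1)}_\ell$ or $C^{(1)}_\ell$. Its type is given by \cite{ASW,AHSW} and the results for small levels quoted there. Combined with Theorems~\ref{thm:KKT}, \ref{thm:main} and~\ref{thm:disconnected}, this determines the type of every block of every $\mathcal H^f_n$. The same holds for cyclotomic Sergeev superalgebras, by the degenerate form of Theorem~\ref{thm:KKT} in \cite[Section 5]{KKT}.

\subsection{The finite Hecke-Clifford superalgebra}
Let $q^2$ have finite order $h\geq3$. The blocks of $\Hn$ correspond to the nonzero algebras $R^{\La_0}(\beta)$ with $\beta$ of height $n$. The type is $\tA$ with $k=(h-1)/2$ if $h$ is odd, and $\tD$ with $k=h/2-1$ if $h$ is even. The height $h'$ of $\delta$ is $h$ and $h/2$, respectively. The dominant weights of $V(\La_0)$ are the $\La_0-d\delta$ with $d\geq0$ \cite[\S12.6]{Kac}. A block has \emph{weight} $d$ if $\La_0-\beta$ is conjugate to $\La_0-d\delta$.

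\begin{thm}\label{thm:levelone}
A block of $\Hn$ of weight $d$ is
\begin{enumerate}
\item semisimple if $d=0$;
\item of finite type, but not semisimple, if $d=1$;
\item tame if $d=2$ and $h$ is even;
\item wild in all other cases.
\end{enumerate}
The same statements hold for $\Hn$ itself with $d=\lfloor n/h'\rfloor$.
\end{thm}

\begin{proof}
If $d=0$, then $R^{\La_0}(\beta)$ has one simple module and a corner equal to $\F$, so it is semisimple. If $d>0$, the defect is positive, and Corollary~\ref{cor:exist} gives a corner which is not semisimple. Tensoring with a Clifford superalgebra preserves both properties. The types follow from Proposition~\ref{prop:mono}(1) and Theorem~\ref{thm:main}.

A block of weight $d$ satisfies $\beta\geq d\delta$, so $dh'\leq n$. Conversely, write $n=dh'+s$ with $0\leq s<h'$. Apply to $\La_0-d\delta$ the first $s$ reflections in the sequence $s_0,s_1,\dots,s_k,\dots,s_1$. Each of them subtracts one simple root. We obtain a block of $\Hn$ of weight $d$, so the largest weight that occurs is $\lfloor n/h'\rfloor$.
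\end{proof}

\begin{rem}\label{rem:parity}
Theorem~\ref{thm:levelone} contains \cite[Theorem 6.11]{CW}. For the diagrams considered here, the first paragraph of its proof also recovers the zero-defect criterion of \cite{LS}. That criterion does not involve the parities of the vertices, and neither do the graded dimensions \cite{HS}. The representation type does. If the vertex $0$ is declared even, then $(4\La_0,2\al_0)$, and $(2\La_1,2\al_0+2\al_1)$ in type $B_2$, are tame by cases (t19) and (t20) of \cite{AHSW}. For an odd vertex $0$, both are wild by (W1).
\end{rem}

\end{document}
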